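\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bij}{\mathrm{Bij}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}

\title{A Short Key for a Full Deck:\\[0.2em] Pseudorandom Permutations against Limited Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

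\begin{abstract}
A deck of $n$ cards is arranged according to a short secret key and laid face down. An observer with $M$ bits of memory turns over every card once, choosing the order as she goes. Can she tell that the deck was not shuffled uniformly? If one-way functions exist, an efficient observer cannot. We show that neither an assumption nor a bound on her running time is needed. Specifically:
\begin{enumerate}
\item We construct a family of permutations of $[n]$, with key length and evaluation time $\poly(M,\log n)$, that fools every adaptive read-once branching program with $M$ bits of memory, even one that reads the entire table.
\item When the cards are read from top to bottom, a key of $O((M+\log n)\log^3 n)$ bits suffices. This gives a generator for sampling without replacement in bounded space.
\item In card guessing between two memory bounded players, the player with more memory wins. A Guesser with $O(\log n)$ more bits than an $m$-bit Dealer scores $\Omega(n/m)$. A Dealer with $O(\log n)$ more bits than the Guesser holds her to $\ln n+O(1)$.
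\end{enumerate}
The main step shows that bounded independence plus noise fools read-once programs on the symmetric group, where the cards already seen are correlated with all the cards to come.
\end{abstract}

\section{Introduction}

\begin{flushright}
\emph{``It's a poor sort of memory that only works backwards.''}\\
---Lewis Carroll, \emph{Through the Looking-Glass}
\end{flushright}

In the card guessing game, a Dealer deals $n$ distinct cards one at a time and a Guesser tries to name each card before it is shown. Against a uniformly shuffled deck the Guesser scores at most $H_n=\sum_{i\le n}1/i\approx\ln n$ in expectation. Menuhin and Naor~\cite{MN22} studied Guessers with little memory, and asked what happens when it is the Dealer whose memory is small. Their answer~\cite{MN25} is that an unrestricted Guesser scores $\Omega(n/m)$ against every Dealer with $m$ bits. They also noted a way around this bound: a Dealer who stores the key of a cryptographic pseudorandom permutation is as good as a uniform shuffle against efficient Guessers.

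Both papers return to one issue. A player with little memory often needs a long random object, typically a permutation, and has no room to store it. When can a short key replace that object without cryptography?

If the object is a string of independent bits and the opponent has bounded memory, the answer is known. Nisan's generator~\cite{Nis92} handles an opponent who reads the bits in order. The generator of Forbes and Kelley~\cite{FK18} handles any order, even an adaptive one~\cite{CLTW23}. Permutations are different. Sampling without replacement takes $n$ bits of memory, so it cannot be folded into the test. Nor can we pretend that a permutation is a random function, since adding up the entries tells the two apart. The standard unconditional tool, a $k$-wise independent permutation, only covers an opponent who looks at $k$ entries.

In this paper we construct explicit permutations that look uniform to every memory bounded observer who sees each of the $n$ entries once.

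\subsection{Our Results}

A \emph{Reader} is a read-once branching program whose input is a permutation $\pi$ of $[n]$. She picks a position $a$, learns $\pi(a)$, updates her state, and picks a new position. Her \emph{size} $W$ is her total number of states, so $M$ bits of memory and a clock give $W\le(n+1)2^M$. She is not limited computationally. A random permutation \emph{$\eps$-fools} her if her expected output, a number in $[0,1]$, is within $\eps$ of its value on a uniform permutation. Section~\ref{sec:readers} has the formal definition. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n,W\ge2$, $0<\eps<1/2$ and $\Lambda=\log(nW/\eps)$. There is a family of permutations of $[n]$ with keys of $O(\Lambda^2\log^4 n)$ bits whose random member $\eps$-fools every Reader of size $W$. Given the key, the permutation and its inverse can be evaluated at any point in time $\poly(\Lambda)$.
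\end{theorem}

In cryptographic terms, this is a block cipher that is unconditionally secure against memory bounded chosen-plaintext attacks that never repeat a query. The number of queries may be exponential in the block length and may cover the whole codebook. For example, the theorem applies to an attack that keeps a few counters for linear or differential statistics, or that sums the ciphertexts over a large subspace. The key cannot be much shorter than the attacker's memory (Section~\ref{sec:readers}).

When the order of reading is known in advance, the key can be linear in the memory.

\begin{theorem}\label{thm:fixed}
For Readers that read the positions in the order $1,\dots,n$, Theorem~\ref{thm:main} holds with keys of $O(\Lambda\log^3 n)$ bits.
\end{theorem}

A one-pass algorithm running on a randomly ordered data set is such a Reader. So one explicit family of orders preserves the guarantee of every small-space random-order streaming algorithm on every input. For another example, let $A_{a,b}$, for $a,b\in[n]$, be $W\times W$ stochastic matrices. Enumerating the keys approximates each entry of the normalized noncommutative permanent $\E_\pi[A_{1,\pi(1)}\cdots A_{n,\pi(n)}]$ to within $\pm\eps$, deterministically and in quasi-polynomial time.

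Finally we return to card guessing, with both players bounded.

\begin{theorem}\label{thm:game}
In the card guessing game with $n\ge2$ cards:
\begin{enumerate}
\item For $1\le m\le n$ and every Dealer with $m$ bits of memory, even an adaptive one, some Guesser with $m+\lceil\log n\rceil+1$ bits scores at least $n/(16(m+2))$ in expectation.
\item For every $M$ there is a Dealer with $M+O(\log n)$ bits against which every Guesser with $M$ bits scores at most $H_n+1$ in expectation.
\item The same score is enforced by a Dealer with $O((M+\log n)\log^3n)$ bits that takes time $\poly(M,\log n)$ per card.
\end{enumerate}
\end{theorem}

Table~\ref{tab:results} compares these bounds with earlier ones.

\begin{table}[h]
\centering
\caption{Dealers with limited memory. Earlier results are above the line.}\label{tab:results}
\begin{tabular}{@{}llll@{}}
\toprule
Dealer's memory & Guesser & Assumption & Score\\
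\midrule
$m$, any Dealer~\cite{MN25} & unrestricted & none & $\Omega(n/m+\log m)$\\
a cryptographic key~\cite{MN25} & efficient & one-way functions & $\le H_n+o(1)$\\
\midrule
$m$, any Dealer & $m+O(\log n)$ bits & none & $\Omega(n/m)$\\
$M+O(\log n)$, non-explicit & $M$ bits & none & $\le H_n+1$\\
$O((M+\log n)\log^3n)$, efficient & $M$ bits & none & $\le H_n+1$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our Approaches and Techniques}

The construction behind Theorem~\ref{thm:main} is short. Using two $k$-wise independent permutations, we \emph{freeze} a constant fraction of the cards in their final positions, and we recurse on the other cards. The work is in showing that one level is harmless: frozen cards together with a uniform shuffle of the rest fool every Reader.

For independent bits, Forbes and Kelley cut the program at the first moment its degree reaches $d$. The past is then a polynomial of degree exactly $d$, which the noise shrinks, and the future is bounded and independent of the past. For a permutation the future determines the \emph{set} of cards seen in the past. A function of this set, such as a checksum, can have high degree, and once the future is fixed no noise remains to act on it. We deal with this in three steps.

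\paragraph{Measure the degree given the set.} We fix the set $S$ of cards seen so far and measure degree only in their arrangement. A checksum then has degree zero. The Reader can be cut according to this degree, and the noise shrinks each error term. The price is that the coefficients of the error terms depend on $S$, and $S$ contains enough information to reveal the key.

\paragraph{Read the set again.} Each coefficient is a combination of acceptance probabilities of small automata that read $S$ in a uniformly random order. For one fixed order, such an automaton is a read-once program in the indicator vector of $S$. A second use of bounded independence plus noise, over cards rather than positions, shows that it learns almost nothing about the key.

\paragraph{Align two shuffles.} We have to bound the \emph{square} of an error term. This involves two automata that read $S$ in two independent orders, which is not a read-once computation. We replace the second order by a signed combination of orders, each obtained from the first by dealing it into a few piles, cutting each pile, and moving a few cards. The error is exponentially small, and all these orders can be simulated during a single pass in the first order. This is Lemma~\ref{lem:align}.

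\subsection{Related Work}

\paragraph{Generators for bounded space.} The classical generators are those of Nisan~\cite{Nis92} and of Impagliazzo, Nisan and Wigderson~\cite{INW94}. Fixing a fraction of the input at a time goes back to Ajtai and Wigderson~\cite{AW85}, and bounded independence plus noise is due to Haramaty, Lee and Viola~\cite{HLV18}. The works closest to ours are those of Forbes and Kelley~\cite{FK18} and of Chen, Lyu, Tal and Wu~\cite{CLTW23}, who extended the Forbes--Kelley analysis to adaptive programs. We borrow their way of cutting a program. All of these works imitate independent symbols, as does the literature on ``permutation branching programs'', where the name refers to the transitions. We know of no earlier explicit family with key length $\poly(M,\log n)$ that imitates a whole permutation, even for a fixed reading order.

\paragraph{Limited independence.} Almost $k$-wise independent permutations with short keys follow from the work of Kaplan, Naor and Reingold~\cite{KNR09} and of Kassabov~\cite{Kas07}. Alon and Lovett~\cite{AL13} showed that they are statistically close to exactly $k$-wise independent ones. We use them as black boxes.

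\paragraph{Permutations from functions.} The Luby--Rackoff analysis~\cite{LR88} stops at about $\sqrt n$ queries. The streaming switching lemma~\cite{JT19,Din20,SOS20} lets us exchange a random permutation for a random function only up to roughly $n/M$ queries. Ristenpart and Yilek~\cite{RY13} and Morris and Rogaway~\cite{MR14} obtain security on the whole domain. Their shuffles consult each value of the underlying function more than once, so the guarantee of a read-once generator does not apply to them. Our recursion on a shrinking deck resembles theirs, and the tree in Section~\ref{sec:fixed} resembles the cipher of Granboulan and Pornin~\cite{GP07}.

\section{Preliminaries}

Logarithms are binary, $[n]=\{1,\dots,n\}$, and $(t)_i=t(t-1)\cdots(t-i+1)$. We write $\|\cdot\|$ for the $L^2$ norm under the underlying probability measure, which is uniform unless stated otherwise. Permutations map \emph{positions} to \emph{cards}. A \emph{matching} $\mu$ is a set of pairs $(a,b)$ with distinct positions $a$ and distinct cards $b$. We let $\one_\mu(h)=1$ if $h(a)=b$ for all $(a,b)\in\mu$, and $\one_\mu(h)=0$ otherwise.

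\subsection{Functions of a Bijection}

Let $P,S\subseteq[n]$ have size $t$, and let $\Bij(P,S)$ be the set of bijections from $P$ to $S$. A function on $\Bij(P,S)$ has \emph{degree at most $d$} if it is a linear combination of the $\one_\mu$ with $|\mu|\le d$. Let $\Pi_d$ be the orthogonal projection onto these functions. We say that $g$ has \emph{pure degree $d$} if $\Pi_dg=g$ and $\Pi_{d-1}g=0$.

For $J\subseteq P$, let $g^J(h)$ be the average of $g$ over the bijections that agree with $h$ on $J$. The map $g\mapsto g^J$ is an orthogonal projection, and $\|g^J\|\le\|g^{J'}\|$ for $J\subseteq J'$. Let $\mathsf A_j$ be the average of these projections over all $J$ of size $j$. Its range is the space of functions of degree at most $j$.

We need one fact from representation theory~\cite{Sag01}. The functions on $\Bij(P,S)$ form the regular representation of $\Sym(P)$, with one isotypic component for each partition $\lambda$ of $t$. The operator $\mathsf A_j$ is central, and its trace on the irreducible representation $\lambda$ is the dimension of the subspace fixed by $\Sym(t-j)$. By the branching rule, it therefore acts on component $\lambda$ as the scalar
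\[
\theta_\lambda(j)=\text{the fraction of standard tableaux of shape $\lambda$ with $1,\dots,t-j$ in the first row.}
\]
In particular, degree at most $d$ corresponds to $\lambda_1\ge t-d$, as in~\cite{EFP11}, and pure degree $d$ corresponds to $\lambda_1=t-d$.

\begin{lemma}[Noise shrinks pure degree]\label{lem:noise}
Let $g$ have pure degree $d\ge1$, let $T$ be a uniform subset of $[n]$ of size $pn$, and let $J=T\cap P$. Then $\E\|g^J\|^2\le(8p)^d\|g\|^2$.
\end{lemma}
\begin{proof}
Given its size, $J$ is uniform in $P$. So it suffices to show that $\E\,\theta_\lambda(|J|)\le(8p)^d$ when $\lambda_1=t-d$. Let $f$ count the standard tableaux of the shape obtained by deleting the first row of $\lambda$. At most $\binom jdf$ tableaux of shape $\lambda$ have $1,\dots,t-j$ in the first row. There are at least $f$ tableaux of shape $\lambda$ in all. If $t\ge3d$ there are at least $\binom{t-d}df$, because any $d$ entries larger than $d$ may be placed below the first row. Now $\E\binom{|J|}d\le\binom tdp^d$. For $t<3d$ we have $\binom td\le8^d$, and for $t\ge3d$ we have $\binom td\le2^d\binom{t-d}d$.
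\end{proof}

\begin{lemma}[A formula for the projection]\label{lem:gram}
There are numbers $\gamma(\mu,\nu)$ of absolute value at most $n^{2d}$, not depending on $S$, such that on $\Bij(P,S)$
\[
\Pi_dg=\sum_{\mu,\nu}\gamma(\mu,\nu)\,\E[g\one_\nu]\,\one_\mu .
\]
The sum is over the matchings in $P\times[n]$ of size $\min(d,t)$, so $\sum|\gamma(\mu,\nu)|\le n^{6d}$.
\end{lemma}
\begin{proof}
We may assume $d\le t$. Terms that use a card outside $S$ vanish. For the others, take $\gamma$ to be the pseudoinverse of the Gram matrix $(\E[\one_\mu\one_\nu])$. Relabeling the cards preserves this matrix, so $\gamma(\mu,\nu)$ is the same for every $S$ containing the cards of $\mu$ and $\nu$. If there is no such $S$, set it to zero. The nonzero eigenvalues of the Gram matrix are those of the operator $g\mapsto\sum_\mu\E[g\one_\mu]\one_\mu$, which equals $\mathsf A_d/d!$. A shape with $\lambda_1\ge t-d$ has at most $t^d$ standard tableaux, so these eigenvalues are at least $1/(d!\,t^d)\ge n^{-2d}$.
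\end{proof}

\subsection{Families of $k$-wise Independent Permutations}

A random bijection $\rho$ between two sets of size $n$ is \emph{$k$-wise independent} if $\E\one_\mu(\rho)=1/(n)_{|\mu|}$ for every matching $\mu$ of size at most $k$. For $k\ge n$ this means uniform. The property is preserved by inversion and by composition with an independent bijection. Conditioned on $\one_\nu(\rho)=1$, the rest of $\rho$ is $(k-|\nu|)$-wise independent.

\begin{proposition}[\cite{KNR09,Kas07}; stated for all $n$ in~\cite{MOP20}]\label{prop:knr}
For all $n,k$ and $\delta>0$ there is a family of permutations of $[n]$, with keys of $O(k\log n+\log(1/\delta))$ bits, under which the images of any $k$ distinct points are $\delta$-close to those under a uniform permutation. Evaluation and inversion take time $\poly(k,\log n,\log(1/\delta))$.
\end{proposition}

When $n\le2k$ one can simply store a nearly uniform permutation. The next statement is due to Alon and Lovett~\cite{AL13}, and we include its short proof.

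\begin{corollary}\label{cor:exact}
With the same bounds on key length and time, the random member of the family can be made $\delta$-close in statistical distance to a $k$-wise independent permutation.
\end{corollary}
\begin{proof}
Use Proposition~\ref{prop:knr} with error $\eta n^{-6k}$, where $\eta=\delta/2$. Let $f$ be the resulting density and let $g=\Pi_k(f-1)$. By Lemma~\ref{lem:gram}, $|g|\le\eta$. So $f'=(f-g+\eta)/(1+\eta)$ is a density, $\Pi_kf'=1$, and $\E|f-f'|\le3\eta$.
\end{proof}

\section{Introduction to Readers}\label{sec:readers}

\begin{definition}[Reader]
A \emph{Reader} is a directed acyclic graph with one source. Each sink carries an output in $[0,1]$. Every other node $s$ carries a position $a_s\in[n]$ and has one outgoing edge for each card $b\in[n]$. No position appears twice on any path. On input $\pi$, the Reader leaves $s$ along the edge $\pi(a_s)$ until she reaches a sink. Her \emph{size} is the number of nodes.
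\end{definition}

This is the usual notion of an adaptive read-once branching program: queries do not repeat, whatever the answers are. A Reader who tosses coins is a mixture of deterministic ones, so our results cover her too.

Call a Reader \emph{tidy} if all paths from the source to a node $s$ read the same set $P_s$ of positions, not counting $a_s$, and $P_s=[n]$ at the sinks. Every Reader of size $W$ has a tidy equivalent of size at most $2nW^2$. To see this, let $P_s$ be the set of positions read on some path to $s$, or $[n]$ if $s$ is a sink. Then $a_s\notin P_s$. Between each node $s$ and each of its successors $s'$, insert a chain of dummy nodes that read $P_{s'}\setminus(P_s\cup\{a_s\})$.

\paragraph{The key must grow with the memory.} Consider a family with $2^\kappa\le n!/2$ members. Choose a random table $H\colon[n]^2\to\{0,1\}^{\kappa+2}$, compute $\bigoplus_aH(a,\pi(a))$, and accept if some member of the family has this checksum. Members are always accepted, and a nonmember is accepted with probability at most $1/4$. So for some $H$, a Reader with $\kappa+2$ bits has advantage at least $3/8$.

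\section{Tests That See Only a Set}

We identify a set of cards with its indicator vector. A \emph{bit program} is a layered branching program that reads all coordinates of a vector in $\{0,1\}^n$ once, in a fixed but arbitrary order, and outputs a number in $[0,1]$. Its size is its number of nodes.

\subsection{Bounded Independence Plus Noise for Sets}

We begin with the argument of Forbes and Kelley~\cite{FK18}, stated for erasures.

\begin{lemma}\label{lem:fk}
Let $(X_v,Y_v)$, for $v\in[n]$, be i.i.d.\ pairs with $Y_v\in\{0,1\}$ and $X_v\in\{Y_v,*\}$. Suppose that $X_v=*$ with probability at least $1/2$ given either value of $Y_v$. Let $X'$ have the same marginals as $X$ on every set of at most $2\ell$ coordinates. Draw each $Y'_v$ independently from the law of $Y_v$ given $X_v=X'_v$. Then $|\E R(Y')-\E R(Y)|\le w2^{-\ell/2}$ for every bit program $R$ of size $w$.
\end{lemma}
\begin{proof}
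We may assume that $Y_v$ is not constant. Let $\chi_v$ be $Y_v$ normalized to mean $0$ and variance $1$, and expand functions in the orthonormal basis $\chi_U=\prod_{v\in U}\chi_v$. Put $\xi(X_v)=\E[\chi_v\mid X_v]$. Then $\E\xi=0$ and $\E\xi^2\le1/2$. Indeed, the second moment equals $1/2$ when the erasure probability is exactly $1/2$, and further erasures cannot increase it.

For a node $s$, let $F_s$ indicate that $s$ is reached, and let $G_s$ be the output when starting from $s$. Let $e_s$ consist of the terms of $F_s$ with $|U|=\ell$ that involve the last coordinate read before $s$. Grouping the terms of $R$ by their $\ell$th coordinate in the reading order gives
\[
R=R^{<\ell}+\sum_se_sG_s,
\]
where $R^{<\ell}$ is the part of degree less than $\ell$. We have $\E R^{<\ell}(Y')=\E R(Y)$. Given $X'$, the factors $e_s(Y')$ and $G_s(Y')$ are independent, and $|G_s|\le1$. Moreover
\[
\E\Big[\E[e_s(Y')\mid X']^2\Big]=\sum_U\widehat{e_s}(U)^2(\E\xi^2)^\ell\le2^{-\ell}.
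\]
So each of the $w$ terms contributes at most $2^{-\ell/2}$.
\end{proof}

Next we pass to sets of a fixed size. Call a random bijection $\rho$ \emph{noisy outside $Z$} if its law does not change when the positions outside $Z$ are permuted.

\begin{lemma}\label{lem:set}
Let $\rho$ be a $2\ell$-wise independent bijection between two sets of size $n$ that is noisy outside $Z$. Let $P$ be a set of positions. Suppose that $Z$ contains at most half of $P$ and at most half of its complement. Let $S$ be a uniform set of $|P|$ cards. Then for every bit program $R$ of size $w$,
\[
|\E R(\rho(P))-\E R(S)|\le(n+1)^5\,w\,2^{-\ell/2}.
\]
\end{lemma}
\begin{proof}
Let $y$ be the indicator vector of $P$, and let $x$ be $y$ with the coordinates outside $Z$ replaced by $*$. Draw $n$ i.i.d.\ pairs $(X_v,Y_v)$ from the empirical distribution of the pairs $(x_a,y_a)$. Let $\mathcal E$ be the event that $X$ is a rearrangement of $x$. Define $X'$ to be $X$ outside $\mathcal E$, and an independent copy of $x\circ\rho^{-1}$ on $\mathcal E$. Given $\mathcal E$, the string $X$ is a uniform rearrangement of $x$. Hence $X'$ and $X$ have the same marginals on at most $2\ell$ coordinates.

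Apply Lemma~\ref{lem:fk} to $R'(Y)=R(Y)\one[\sum_v Y_v=|P|]$, which has size at most $(n+1)w$. For every rearrangement of $x$, filling in the stars gives total weight $|P|$ with the same probability $q$. Given that weight, the new ones form a uniform subset of the stars. This is also the law of $\rho(P\setminus Z)$ given $x\circ\rho^{-1}$, because $\rho$ is noisy outside $Z$. Therefore
\[
\E R'(Y')-\E R'(Y)=q\Pr[\mathcal E]\,\big(\E R(\rho(P))-\E R(S)\big).
\]
Finally, $q\Pr[\mathcal E]$ is the probability that $n$ samples from an empirical distribution on four symbols reproduce it exactly. This is at least $(n+1)^{-4}$~\cite[Theorem 11.1.4]{CT06}.
\end{proof}

\subsection{Aligning Two Shuffles}

An \emph{automaton} $\cA$ reads a word over the alphabet $[n]$ deterministically, and outputs a number in $[0,1]$ determined by its last state. Its \emph{shuffle average} $\varphi_\cA(S)$ is its expected output on a uniform ordering of the set $S$. A shuffle average is a mixture of bit programs, one for each order of $[n]$. A product of two shuffle averages involves two unrelated orders, but it can still be expressed by bit programs if we allow signs.

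\begin{lemma}[Alignment]\label{lem:align}
Let $n\ge2$, let $L\ge1$ be an integer, and let $\cA,\cB$ be automata with at most $w$ states. There are bit programs $R_i$ and reals $c_i$ such that for every $S\subseteq[n]$,
\[
\Big|\varphi_\cA(S)\varphi_\cB(S)-\sum_ic_iR_i(S)\Big|\le2^{-L}.
\]
The sizes of the $R_i$ and the sum $\sum_i|c_i|$ are at most $(nw)^{O(L\log n)}$.
\end{lemma}

We describe an order by \emph{priorities} $p\in[0,1)^n$, with cards read in increasing priority. Let $K_0=L\lceil\log n\rceil$ and $K=2^{11}K_0$. We use two operators on $L^2([0,1)^n)$.

The first deals the cards into $K$ piles and cuts each pile. Choose independent uniform piles $b_v\in\{0,\dots,K-1\}$ for $v\in[n]$, and independent uniform offsets $z_c\in[0,1)$, one for each pile $c$. With $\{\cdot\}$ denoting the fractional part, put
\[
p'_v=\frac{b_v+\{p_v+z_{b_v}\}}K,\qquad \mathsf Qf(p)=\E f(p').
\]
The second moves a few cards. With $\mathsf E_v$ denoting the average over coordinate $v$, put
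\[
\mathsf B=\sum_{U\subseteq[n],\,|U|\le L}(-1)^{|U|}\prod_{v\in U}(I-\mathsf E_v).
\]

\begin{claim}\label{cl:qb}
For every $f$ we have $\|\mathsf Q\mathsf Bf-\E f\|\le2^{-L}\|f\|$.
\end{claim}
\begin{proof}
Let $f=\sum_Uf_U$ be the Efron--Stein decomposition~\cite[Chapter 8]{OD14}. Thus $f_U$ depends only on the coordinates in $U$ and has mean zero in each of them. Both operators fix constants. Let $|U|=j\ge1$. Then $\mathsf B$ multiplies $f_U$ by
\[
\sum_{i=0}^L(-1)^i\binom ji=(-1)^L\binom{j-1}L,
\]
which is zero for $j\le L$.

To analyze $\mathsf Q$, write each argument of $f_U$ as $(b_v+y_v)/K$ with $y_v\in[0,1)$. Expand in $y$ as a Fourier series, $f_U=\sum_{\xi\in\mathbb Z^U}f_\xi(b)\exp(2\pi\mathrm i\,\xi\cdot y)$. Call $b$ \emph{balanced for $\xi$} if the entries of $\xi$ sum to zero within every pile. Averaging over the offsets gives
\[
\mathsf Qf_U(p)=\sum_\xi\E_b\big[f_\xi(b)\,\one[b\text{ is balanced for }\xi]\big]\exp(2\pi\mathrm i\,\xi\cdot p).
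\]
If $\xi_v=0$ for some $v\in U$, then being balanced does not depend on $b_v$, while $\E_{b_v}f_\xi=0$. Such terms vanish. So only frequencies with support exactly $U$ remain, and the functions $\mathsf Qf_U$ are orthogonal to each other and to the constants. By Cauchy--Schwarz and Parseval,
\[
\|\mathsf Qf_U\|^2\le\max_{\xi\in(\mathbb Z\setminus\{0\})^U}\Pr[b\text{ is balanced for }\xi]\cdot\|f_U\|^2 .
\]

Fix such a $\xi$ and let $i=\min(j,K_0)$. Fix the piles of all but $i$ cards of $U$, and let $D$ be the set of piles whose sum is now nonzero. If $|D|>i$ then $b$ cannot be balanced. Otherwise place the last $i$ cards one at a time. Call a card \emph{fresh} if its pile is not in $D$ and has not received an earlier one of these $i$ cards. For $b$ to be balanced, each fresh card must be joined by a later card. So at least $i/2$ cards are not fresh. Given the past, a card fails to be fresh with probability at most $2i/K\le2^{-10}$. Hence $b$ is balanced with probability at most $2^i2^{-5i}=16^{-i}$.

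It follows that $\|\mathsf Q\mathsf Bf_U\|\le\binom{j-1}L4^{-\min(j,K_0)}\|f_U\|$. For $L<j\le K_0$ the factor is at most $2^j4^{-j}\le2^{-L}$. For $j>K_0$ it is at most $n^Ln^{-2L}\le2^{-L}$. Orthogonality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:align}]
Fix $S$. Let $f(p)$ and $g(p)$ be the outputs of $\cA$ and $\cB$ on $S$ sorted by $p$. Then $\varphi_\cA(S)\varphi_\cB(S)=\E f\cdot\E g$. By Claim~\ref{cl:qb}, this is within $2^{-L}$ of $\E_p[g(p)\,\mathsf Q\mathsf Bf(p)]$.

Expand $\mathsf B$ into at most $(2n+1)^L$ terms $\pm\prod_{v\in U}\mathsf E_v$ with $|U|\le L$. Each term contributes $\pm\E[g(p)f(p'')]$, where $p''$ is $p'$ with the priorities in $U$ drawn afresh. The law of $(p,p'')$ does not depend on $S$.

Fix $p$ and $p''$, without ties. The order $p''$ splits $[n]$ into at most $2K+2L\le4K$ consecutive runs, each of which is increasing in $p$. Indeed, each pile gives two runs, and each moved card adds at most two. Guess the state of $\cA$ at the start of every run after the first. There are at most $w^{4K}$ guesses. For each guess, a bit program reads $S$ in the order $p$ and simulates $\cB$ together with one copy of $\cA$ per run. It outputs the product of the outputs of $\cB$ and of the last copy if every run ends in the state guessed for the next one, and outputs $0$ otherwise. Exactly one guess is consistent, so these programs sum to $g(p)f(p'')$. Each has size at most $(n+1)w^{4K+1}$.

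There are finitely many such programs, so averaging over $(p,p'')$ gives a finite combination. Its total weight is at most $(2n+1)^Lw^{4K}$.
\end{proof}

We will use the last two lemmas together, in the following form. Call $T\subseteq[n]$ \emph{good for $P$} if $\min(|P|,n-|P|)\le6L$, or if $T$ contains at most a third of $P$ and at most a third of $[n]\setminus P$.

\begin{corollary}\label{cor:test}
Let $k\ge CL\log n\log(nw)$ for a large enough absolute constant $C$. Let $\pi$ be a $k$-wise independent permutation of $[n]$ that is noisy outside a set $T$, and let $T$ be good for $P$. Let $\cA,\cB$ have at most $w$ states, and let $\psi(\pi)\in[0,1]$ depend only on the positions of the cards in a set $V$ with $|V|\le2L$. Then the expectation of
\[
\psi(\pi)\,\varphi_\cA(\pi(P))\,\varphi_\cB(\pi(P))
\]
is within $3\cdot2^{-L}$ of its value for a uniform permutation.
\end{corollary}
\begin{proof}
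If $P$ or its complement has size at most $6L$, the function is a linear combination of the $\one_\mu$ with $|\mu|\le8L$, and the two expectations are equal.

Otherwise, replace $\varphi_\cA\varphi_\cB$ by the combination from Lemma~\ref{lem:align}. This costs $2^{-L}$ under each distribution. Condition on the positions of the cards in $V$. They have the same law under both distributions, and they determine $\psi$. The rest of $\pi$ is $(k-2L)$-wise independent and noisy outside $T$. More than two thirds of $P$ and of its complement remain, so $T$ contains at most half of each remainder. By Lemma~\ref{lem:set}, the total error over the programs $R_i$ is at most $(nw)^{O(L\log n)}2^{-(k-2L-1)/4}\le2^{-L}$.
\end{proof}

\section{Adaptive Reader}

\subsection{The Freeze-and-Recurse Shuffle}

\begin{definition}[Freeze-and-Recurse shuffle]\label{def:shuffle}
Fix $k\ge64$. For $n<64$, output a $k$-wise independent, and hence uniform, permutation. For $n\ge64$, let $r=\lfloor n/64\rfloor$ and output
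\[
\pi=\alpha\circ\sigma\circ\beta,
\]
where $\alpha,\beta,\sigma$ are independent and:
\begin{enumerate}
\item $\alpha$ and $\beta$ are $k$-wise independent permutations of $[n]$;
\item $\sigma$ fixes $1,\dots,r$ and applies the Freeze-and-Recurse shuffle to the other $n-r$ points.
\end{enumerate}
\end{definition}

The \emph{frozen} positions are $T=\beta^{-1}([r])$. Their cards do not depend on $\sigma$. We first analyze a single level.

\begin{lemma}[Bounded independence plus noise for permutations]\label{lem:level}
Let $n\ge64$, $0<\eps<1/2$ and $k\ge C\log^2(nW/\eps)\log^2n$, for a large enough absolute constant $C$. Let $\alpha,\beta$ be as above, and let $\sigma$ be uniform among the permutations that fix $1,\dots,r$. Then $\pi=\alpha\circ\sigma\circ\beta$ $\eps$-fools every Reader of size $W$.
\end{lemma}

The next two subsections prove this lemma. Passing to a tidy Reader only changes $C$, so we assume that the Reader is tidy, and in particular that $W\ge n$. Let $F(\pi)$ be her output, and set
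\[
d=\lceil\log(2W^2/\eps)\rceil,\qquad L=\lceil20\,d\log n\rceil .
\]

\subsection{Cutting the Reader}

Fix a node $s$. For an injection $h\colon P_s\to[n]$, let $F_s(h)$ indicate that the answers $h$ lead the Reader to $s$. Let $G_s(\pi)\in[0,1]$ be her output when she starts at $s$. It depends only on the cards at positions outside $P_s$.

The injections from a set $P$ into $[n]$ split into the \emph{fibers} $\Bij(P,S)$, one for each image $S$. We apply $\Pi_d$ and $g\mapsto g^J$ to each fiber separately. We also regard a function of $h$ as a function of $\pi$, by restricting $\pi$ to $P$.

\begin{claim}\label{cl:cut}
We have
\[
F=\Pi_{d-1}F+\sum_se_sG_s,
\]
where $s$ ranges over the nodes other than the source, and $e_s$ is a function on the injections from $P_s$ such that:
\begin{enumerate}
\item $e_s$ has pure degree $d$ on every fiber, and $\|e_s\|\le W$.
\item $e_s(h)=\sum_ic_i\,\one_{\mu_i}(h)\,\varphi_i(h(P_s))$, where $|\mu_i|\le d$, each $\varphi_i$ is the shuffle average of an automaton with at most $W+1$ states, and $\sum_i|c_i|\le n^{8d}$.
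\end{enumerate}
\end{claim}
\begin{proof}
Let $u_s=\Pi_{d-1}F_s$. For a node $s$ other than the source, define
\[
v_s(h)=\sum_{(s',b)}\one[h(a_{s'})=b]\;u_{s'}(h|_{P_{s'}}),\qquad e_s=v_s-u_s,
\]
where the sum is over the edges $(s',b)$ that enter $s$. For each such edge, $P_s=P_{s'}\cup\{a_{s'}\}$. The same sum with $F_{s'}$ in place of $u_{s'}$ equals $F_s$.

On each fiber, $v_s$ has degree at most $d$. We claim that $F_s-v_s$ is orthogonal to every $\one_\mu$ with $|\mu|\le d-1$. Consider the term of an edge $(s',b)$ on a fiber $\Bij(P_s,S)$ with $b\in S$. Once we fix $h(a_{s'})=b$, the rest of $h$ is uniform in $\Bij(P_{s'},S\setminus\{b\})$. There $\one_\mu$ has degree at most $d-1$, so it is orthogonal to $F_{s'}-u_{s'}$. This proves the claim.

It follows that $\Pi_{d-1}v_s=u_s$, so $e_s$ has pure degree $d$. Also $\|e_s\|\le\|v_s\|\le\sum_{s'}\|u_{s'}\|\le W$, where $s'$ ranges over the distinct predecessors of $s$.

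Let $\Sigma_t=\sum_{|P_s|=t}u_sG_s$. Then $\Sigma_0=F$ and $\Sigma_n=\Pi_{d-1}F$. Expanding the first step of each $G_s$ gives
\[
\Sigma_t=\sum_{|P_s|=t+1}v_sG_s=\Sigma_{t+1}+\sum_{|P_s|=t+1}e_sG_s .
\]
Summing over $t$ gives the decomposition.

For the second item, apply Lemma~\ref{lem:gram} to $u_s$. We must show that the average of $F_s\one_\nu$ over $\Bij(P_s,S)$ is a shuffle average of $S$. Consider the automaton that runs the Reader and answers her successive queries with the successive letters of its input. It moves to a dead state if an answer disagrees with $\nu$, or if the Reader has already halted. It outputs $1$ exactly when it ends at $s$. An accepted ordering of $S$ defines a bijection $h\in\Bij(P_s,S)$ with $F_s(h)\one_\nu(h)=1$. Conversely, each such $h$ comes from exactly one ordering, namely the one in which the Reader sees its cards. So the two averages agree.

Thus $u_s$ has the required form, with matchings of size at most $d-1$ and total weight at most $n^{6d}$. In $v_s$, each matching gains the pair $(a_{s'},b)$, or else its term vanishes. Each shuffle average is evaluated at $S\setminus\{b\}$, which amounts to letting the automaton skip the letter $b$. Since $W\le2^d$, the total weight of $e_s$ is at most $(nW+1)n^{6d}\le n^{8d}$.
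\end{proof}

\subsection{Bounding an Error Term}

Fix a node $s$. Write $e=e_s$, $P=P_s$, $t=|P|$ and $J=T\cap P$. Condition on $\alpha$, on $\beta$, and on the cards at the positions outside $P$. This fixes $G_s(\pi)$, the set $\pi(P)$, and the cards at $J$. The remaining cards of $\pi(P)$ are arranged uniformly. Hence
\begin{equation}\label{eq:cond}
|\E[e(\pi)G_s(\pi)]|\le\E|e^J(\pi)|.
\end{equation}

\begin{claim}\label{cl:err}
$\E[e^J(\pi)^2]\le2\cdot4^{-d}W^2$.
\end{claim}
\begin{proof}
A shuffle average of $h(P)$ is constant on each fiber. So Claim~\ref{cl:cut} gives
\begin{equation}\label{eq:square}
e^J(h)^2=\sum_{i,i'}c_ic_{i'}\;\one_{\mu_i}^J(h)\,\one_{\mu_{i'}}^J(h)\;\varphi_i(h(P))\,\varphi_{i'}(h(P)),
\qquad\sum_{i,i'}|c_ic_{i'}|\le n^{16d}.
\end{equation}
We compute $\one_\mu^J(h)$. It is zero unless $h(a)=b$ for every $(a,b)\in\mu$ with $a\in J$, and every other card of $\mu$ lies in $h(P\setminus J)$. In that case it equals $1/(t-|J|)_x$, where $x$ is the number of those other cards. So for fixed $J$, the product $\one_{\mu_i}^J\one_{\mu_{i'}}^J$ lies in $[0,1]$ and depends only on the positions of at most $2d$ cards.

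\paragraph{Making the cards uniform.} Given $\beta$, the permutation $\pi$ is $k$-wise independent and noisy outside $T$. Our $k$ is large enough for Corollary~\ref{cor:test} with $w=W+1$, because $L\log n\log(nw)=O(d^2\log^2n)$. So whenever $T$ is good for $P$, equation~\eqref{eq:square} gives
\[
\E[e^J(\pi)^2\mid\beta]\le\|e^J\|^2+3\cdot2^{-L}n^{16d}.
\]
Let $Y$ be any set of $y>6L$ positions. Since $\beta$ is $L$-wise independent, $\E\binom{|T\cap Y|}L\le y^L64^{-L}/L!$. If $|T\cap Y|>y/3$, then $\binom{|T\cap Y|}L\ge(y/6)^L/L!$. By Markov's inequality this happens with probability at most $8^{-L}$. So $T$ is good for $P$ except with probability $2\cdot8^{-L}$. As $(e^J)^2\le n^{16d}$ everywhere,
\begin{equation}\label{eq:step1}
\E[e^J(\pi)^2]\le\E_\beta\|e^{T\cap P}\|^2+5\cdot2^{-L}n^{16d}.
\end{equation}

\paragraph{Making the positions uniform.} Let $\sigma'$ be an independent copy of $\sigma$. Put $\rho=\beta^{-1}\circ\sigma'$ and $T'=\rho([2r])$. Then $T'\supseteq T$, so $\|e^{T\cap P}\|\le\|e^{T'\cap P}\|$.

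Average~\eqref{eq:square} over a uniform injection $h$, with $J$ replaced by $J'=T'\cap P$. Apart from its coefficient, the term $(i,i')$ becomes a number in $[0,1]$. This number depends only on $|J'|$ and on which positions of $\mu_i$ and $\mu_{i'}$ lie in $J'$. Indeed, permuting the other positions of $P$ preserves both the law of $h$ and the set $h(P)$. So the term is computed from $T'$ by a bit program of size at most $(n+1)^24^d$.

The permutation $\rho$ is $k$-wise independent and noisy outside $[r]$. The set $[r]$ contains half of $[2r]$ and none of its complement. By Lemma~\ref{lem:set}, replacing $T'$ by a uniform set of size $2r$ changes the expectation of each term by at most $2^{-L}$. For a uniform set, Lemma~\ref{lem:noise} applies to every fiber with $p=2r/n\le1/32$. Therefore
\begin{equation}\label{eq:step2}
\E_\beta\|e^{T\cap P}\|^2\le4^{-d}W^2+2^{-L}n^{16d}.
\end{equation}
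The claim follows from~\eqref{eq:step1} and~\eqref{eq:step2}, since $6\cdot2^{-L}n^{16d}\le6n^{-4d}\le4^{-d}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
Since $\pi$ is $k$-wise independent, $\E[\Pi_{d-1}F(\pi)]$ equals the mean of $F$ under the uniform distribution. By Claim~\ref{cl:cut}, inequality~\eqref{eq:cond} and Claim~\ref{cl:err}, the other terms contribute at most $W\cdot\sqrt2\cdot2^{-d}W\le\eps$.
\end{proof}

\subsection{Analysis of the Whole Shuffle}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each recursive call removes at least a $1/128$ fraction of the points, so there are $D=O(\log n)$ levels. Choose $k=O(\Lambda^2\log^2n)$ so that Lemma~\ref{lem:level} holds at every level with error $\eps/(2D)$.

For fixed $\alpha$ and $\beta$, the map $\sigma\mapsto F(\alpha\circ\sigma\circ\beta)$ is computed by a Reader of size at most $W$ on the $n-r$ points that $\sigma$ may move. To obtain her, bypass the nodes that read frozen positions and relabel the others. By induction, replacing the recursive $\sigma$ by a uniform one costs at most $(D-1)\eps/(2D)$. Lemma~\ref{lem:level} then costs $\eps/(2D)$ more. So the shuffle of Definition~\ref{def:shuffle} has error at most $\eps/2$.

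The shuffle uses at most $2D$ independent permutations. Draw each from Corollary~\ref{cor:exact} with $\delta=\eps/(4D)$, which adds at most $\eps/2$ to the error. The key has $O(D(k\log n+\log(1/\delta)))=O(\Lambda^2\log^4n)$ bits. Evaluating or inverting the shuffle at a point takes at most $2D$ evaluations or inversions of these permutations.
\end{proof}

The inverse of the shuffle has the same form as the shuffle, so it also fools every Reader of size $W$.

\section{Fixed-Order Reader}\label{sec:fixed}

When the positions are read in order, we can split the deck along time and avoid the alignment lemma. We use the following generator.

\begin{proposition}[\cite{INW94}]\label{prop:inw}
There is a generator with seed length $\kappa+O(\log n\log(nW/\delta))$ that outputs $n$ blocks of $\kappa$ bits and $\delta$-fools every width-$W$ program that reads the blocks in order. Each block can be computed in time polynomial in the seed length.
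\end{proposition}

For an interval $I\subseteq[n]$ with $|I|\ge2$, let $I_0$ consist of its first $\lfloor|I|/2\rfloor$ points, and let $I_1=I\setminus I_0$.

\begin{claim}[Separators]\label{cl:sep}
Let $\Lambda'=\log(nw/\delta)$. There is a random permutation $\rho$ of $I$, with a key of $O(\Lambda'\log^2n)$ bits, such that every bit program of size $w$ has expectation within $\delta$ on $\rho(I_0)$ and on a uniform subset of $I$ of the same size. Evaluation and inversion take time $\poly(\Lambda')$.
\end{claim}
\begin{proof}
Let $D_1=I$. Obtain $D_{i+1}$ by deleting the first half, rounded down, of each of $D_i\cap I_0$ and $D_i\cap I_1$. After $q=O(\log n)$ steps, $|D_q|=2$. Let $\alpha_i$ be independent $2\ell$-wise independent permutations of $D_i$, extended by the identity, and put $\rho=\alpha_1\circ\cdots\circ\alpha_q$.

Let $\sigma_i$ be a uniform permutation of $D_i$. For fixed $\alpha_1,\dots,\alpha_{i-1}$, Lemma~\ref{lem:set} with $Z=D_i\setminus D_{i+1}$ and $P=D_i\cap I_0$ lets us replace $\sigma_i$ by $\alpha_i\circ\sigma_{i+1}$. The cost is at most $(n+1)^5w2^{-\ell/2}$. The last permutation $\alpha_q$ is uniform. Take $\ell=O(\Lambda')$ and use Corollary~\ref{cor:exact}.
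\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Split $[n]$ recursively into halves, forming a tree of depth $D=\lceil\log n\rceil$. Give each internal interval $I$ a permutation $\rho_I$ of $I$, and let $\tau_j$ be the product of those at depth $j$. Output $\pi=\tau_0\circ\cdots\circ\tau_{D-1}$. If the $\rho_I$ are independent and uniform, then $\pi$ is uniform. In the construction, each $\rho_I$ is a separator with $w=(n+1)(W+1)^2$ and $\delta=\eps/(2DnW^2)$. The keys of the separators at each depth come from an independent seed of Proposition~\ref{prop:inw}. The total key length is $O(\Lambda\log^3n)$, and an evaluation or inversion uses one separator per depth.

We replace the depths from the root down. Fix $\tau_0,\dots,\tau_{j-1}$, and let all depths below $j$ be uniform. Consider an interval $I$ at depth $j$, and let $S=\rho_I(I_0)$. Up to a fixed relabeling, the Reader sees $S$ in uniform order and then $I\setminus S$ in uniform order. One uniform order of $I$ induces both of these orders, independently.

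Fix this order, and fix the Reader's nodes at the start, middle and end of $I$. A bit program of size $w$ in $S$ checks that she passes through these nodes. It runs one copy of her on the ones and another on the zeros. Summing over the middle node, we see that replacing a uniform $\rho_I$ by a separator changes each transition probability across $I$ by at most $W\delta$. So it changes the expected output by at most $W^2\delta$. Doing this for all intervals at depth $j$, with independent keys, costs at most $\eps/(2D)$.

Now fix the other depths as well. The Reader becomes a width-$W$ program that reads the keys of depth $j$ from left to right. Generating these keys by Proposition~\ref{prop:inw} costs at most $\delta\le\eps/(2D)$. Summing over the $D$ depths proves the theorem.
\end{proof}

\section{Card Guessing with Two Bounded Players}

We follow the model of~\cite{MN22,MN25}. Each player knows the turn number and may toss fresh coins, and is charged for the bits carried from one turn to the next. The Dealer may react to past guesses and must never repeat a card.

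\begin{proof}[Proof of Theorem~\ref{thm:game}]
\textbf{Part 1.} Let $\cF_t$ be the family of sets that can occur as the first $t$ cards, and let $\cF=\bigcup_t\cF_t$. Two histories that leave the Dealer in the same state after turn $t$ have a common continuation. They must therefore have used the same set of cards, and so $|\cF_t|\le2^m$. Define
\[
\Phi(S)=\sum_{S'\in\cF,\ S'\supseteq S}2^{-|S'\setminus S|}.
\]
For $S\in\cF$ we have $\Phi(S)\ge1$, and
\[
\sum_{x\notin S}\Phi(S\cup\{x\})=2\sum_{S'\in\cF,\ S'\supseteq S}|S'\setminus S|\,2^{-|S'\setminus S|}
\le2(m+1)\Phi(S)+2\sum_{i>m+1}(i-m-1)2^{m-i}.
\]
The last sum equals $1$, so the right side is at most $2(m+2)\Phi(S)$.

Consider first an ideal Guesser who knows the set $S_{t-1}$ of cards dealt so far, and guesses $x\notin S_{t-1}$ with probability proportional to $\Phi(S_{t-1}\cup\{x\})$. Given the past and the Dealer's next card, she is correct with probability
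\[
p_t\ge\frac{\Phi(S_t)}{2(m+2)\Phi(S_{t-1})}.
\]
We have $\Phi([n])=1$ and $\Phi(\emptyset)\le2^{m+1}$. So by the inequality of arithmetic and geometric means, every run of the game satisfies
\[
\sum_tp_t\ge\frac{n\,2^{-(m+1)/n}}{2(m+2)}\ge\frac n{8(m+2)}.
\]

The real Guesser assigns each card a random string of $m+\lceil\log n\rceil+1$ bits and stores the XOR of the strings of the cards dealt. If exactly one member of $\cF_{t-1}$ has that XOR, she plays as the ideal Guesser does. The ideal game is independent of the strings. For each of its runs, with probability at least $1/2$ no $S_t$ shares its XOR with another member of $\cF_t$. The real and ideal games agree until the first such collision. So her expected score is at least $n/(16(m+2))$, and some fixed choice of the strings does as well.

\textbf{Part 2.} For $M\ge n$, the Dealer keeps a bitmap of the deck and deals uniformly. For $M<n$ we use a sampling argument in the style of Newman~\cite{New91}. There are at most $\exp(O(n^32^M))$ deterministic Guessers with $M$ bits. Each has a score in $[0,n]$ whose mean on a uniform deck is at most $H_n$. By Hoeffding's inequality and a union bound, there is a list of $O(n^52^M)$ decks on which every one of them averages at most $H_n+1$. The Dealer stores a random index into this list. Randomized Guessers are mixtures of deterministic ones.

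\textbf{Part 3.} A Guesser together with a counter for her score is a fixed-order Reader of size at most $(n+1)^22^M$. Let her output be the score divided by $n$. The Dealer stores a key from Theorem~\ref{thm:fixed} with $\eps=1/(2n)$, and deals $\pi(t)$ in turn $t$.
\end{proof}

The argument of Part 3 also applies when the cards lie face down on a table and the Guesser chooses, as a Reader, which one to guess next. By Theorem~\ref{thm:main}, a Dealer with $\poly(M,\log n)$ bits still holds her to $H_n+1$.

\section{Discussion and Open Problems}

\subsection{The Length of the Key}

For adaptive Readers our key is quadratic in the memory, while the lower bound of Section~\ref{sec:readers} is linear. The loss comes from Lemma~\ref{lem:align}, where an error of $2^{-M}$ makes us simulate more than $M$ copies of an $M$-bit automaton.

\begin{question}
Does a key of $M\cdot\poly(\log n)$ bits suffice against adaptive Readers?
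\end{question}

\subsection{Stronger Readers}

Our proof needs each node to determine which positions may already have been read. It does not cover an observer who mixes queries to $\pi$ and $\pi^{-1}$. Nor does it cover one who avoids repeats only because the input is a permutation, for example by following a cycle. Removing the restriction on repeats altogether is likely to be hard, since membership in the family would then be an explicit function with lower bounds for general branching programs far beyond those known.

\begin{question}
Is there an explicit family with a short key that fools observers who may query each point of $\pi$ and each point of $\pi^{-1}$ once?
\end{question}

\subsection{Ordinary Ciphers}

The Freeze-and-Recurse shuffle works with any $k$-wise independent components, but it arranges them in a particular nested way.

\begin{question}
Does a plain composition of $\poly(M,\log n)$ independent $k$-wise independent permutations, with $k=\poly(M,\log n)$, fool all Readers with $M$ bits of memory?
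\end{question}

\end{document}
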